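\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\EE}{{\operatorname{End}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short Proofs of Two Theorems on Adequate Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor asked whether the spanning condition in the definition of an
adequate subgroup follows from the other conditions. Guralnick showed
that it does for $p$-solvable groups, and that in every prime
characteristic it does not in general. We give simpler proofs of both
results. The first comes from the trace form. For the second, we replace
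the Kummer theory, the Lang--Weil estimate and the machine computation of
the known proof by a direct construction with matrices.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a field $k$ of characteristic $p$, and an absolutely
irreducible representation $\rho:G\to\GL(V)$ of a finite group over $k$.
The pair $(G,V)$ is called {\it adequate} when:
\begin{enumerate}
\item $H^1(G,k)=0$;
\item $\dim V$ is prime to $p$;
\item $H^1(G,\EE(V))=0$; and
\item the semisimple elements of $\rho(G)$ span $\EE(V)$.
\end{enumerate}
It is {\it weakly adequate} when (4) holds. Note that the semisimple
elements of $\rho(G)$ are exactly the images of the $p'$-elements of $G$.

This notion comes from Thorne's automorphy lifting theorems \cite{T}.
By \cite{GHTT}, a faithful $V$ is adequate once $p\ge 2\dim V+2$.
Richard Taylor asked whether (1), (2) and (3) always imply (4).
The following two main results of \cite{G} settle the question.

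\begin{theorem}\label{solvable}
If $G$ is $p$-solvable and $\dim V$ is prime to $p$, then $(G,V)$ is
weakly adequate. Indeed, the image of any $p$-complement of $G$ spans
$\EE(V)$.
\end{theorem}

\begin{theorem}\label{taylor}
Let $p$ be any prime and let $k$ be algebraically closed of
characteristic $p$. Some finite group $G$ has a faithful irreducible
$kG$-module $V$ for which (1), (2) and (3) hold and (4) fails.
\end{theorem}

The purpose of this note is to prove them more simply.

The statement about $p$-complements in Theorem \ref{solvable} goes back to
Fong and Isaacs \cite{F,I}. The proof in \cite{G} is an induction that
treats induced modules and tensor products separately, and passes to
central covers. Ours keeps $G$ and $V$ fixed. It uses a variant of the
familiar fact that the trace splits the scalars off $\EE(V)$.

The hard part of Theorem \ref{taylor} is to find a subgroup of index prime
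to $p$, with no quotient of order $p$, one of whose cosets contains no
$p'$-element. For odd $p$, the paper \cite{G} quotes this from Goldstein
and Guralnick \cite{GG}. They take a dihedral subgroup of $\PSL_2(q)$,
impose one equation for each of its $2p$ elements, prove by Kummer theory
that the resulting variety is irreducible, and apply the Lang--Weil
estimate. For $p=2$ they use MAGMA. We observe that a direct power reduces
the problem to a single coset of a Sylow subgroup, and we construct such a
coset by hand:

\begin{theorem}\label{coset}
For every prime $p$ there exist a finite group $S$, a Sylow $p$-subgroup
$P$, a $p'$-subgroup $C\le N_S(P)$ with $[P,C]=P$, and an element $x\in S$
such that $xP$ contains no $p'$-element.
\end{theorem}

For odd $p$ we take $S=\GL_{2p-3}(q)$. We fix one field element $\alpha$ of
order divisible by $p$, and arrange that every matrix in the coset has
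$\alpha$ or $\alpha^{-1}$ as an eigenvalue. The prime $q>p$ is subject only
to congruence conditions. The construction is in the spirit of Levelt's
pairs of companion matrices that differ by a reflection (see \cite{BH}).
For $p=2$, the existence of such a coset in $\SL_2(53)$ is due to Thompson
\cite{JGT}, and we include a short verification. The final passage from a
coset to a monomial representation is Guralnick's, and is also proved
below.

Thus our examples are different groups from those of \cite{G}. We neither
use nor reprove the theorem of \cite{GG} on $\PSL_2(q)$, and we do not
revisit the results of \cite{G} on infinite groups or on modules of small
dimension.

Theorem \ref{solvable} is proved in Section 2, Theorem \ref{coset} in
Section 3, and Theorem \ref{taylor} in Section 4.

\section{$p$-solvable Groups}

For $H\le G$, write $A_H$ for the linear span of $\rho(H)$. Extending
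scalars does not change its dimension, so we take $k$ algebraically closed.

\begin{lemma}\label{trace}
Suppose that $\dim V$ is prime to $p$. If $M\le N$ are normal subgroups of
$G$ and $N/M$ is a $p$-group, then $A_M=A_N$.
\end{lemma}

\begin{proof}
By Clifford's theorem, $V$ is semisimple for $M$ and for $N$, and its
simple $N$-summands have a common dimension $d$, necessarily prime to $p$.
So $\EE_N(V)$ is a product of matrix algebras, on each of which the trace
on $V$ is $d$ times the matrix trace. The form $\tr(ab)$ is therefore
nondegenerate on $\EE_N(V)$, and
\[
\EE_M(V)=\EE_N(V)\oplus X,
\]
where $X$ is the orthogonal complement. The $p$-group $N/M$ acts on $X$ by
conjugation with no nonzero fixed point. In characteristic $p$ this forces
$X=0$. Hence $\EE_M(V)=\EE_N(V)$, and the double centralizer theorem for
semisimple modules gives $A_M=A_N$.
\end{proof}

A $p$-solvable group has a $p$-complement, that is, a $p'$-subgroup of
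$p$-power index. (Use induction modulo a minimal normal subgroup, and the
Schur--Zassenhaus theorem if that subgroup is a $p$-group.)

\begin{proof}[Proof of Theorem \ref{solvable}]
Let $H$ be a $p$-complement. Let $N/M$ be a chief factor of $G$ with
$A_M\subseteq A_H$. If $N/M$ is a $p$-group, then $A_N\subseteq A_H$ by the
lemma. Otherwise $N/M$ is a $p'$-group. Since $MH$ has $p$-power index, it
contains $N$, and again $A_N\subseteq A_H$. Going up a chief series, we get
$A_H=A_G$, which is $\EE(V)$ by Burnside's theorem.
\end{proof}

We remark that this also yields the companion result of \cite{G}, where $V$
is primitive of any dimension (with $k$ still algebraically closed). Only
the lemma needs another proof. Now $V$ is homogeneous for $M$, so $A_M$ is a
matrix algebra. For $g\in N$, the Skolem--Noether theorem gives
$\rho(g)=az$ with $a\in A_M^\times$ and $z$ centralizing $A_M$. Then $z$ is
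central in $A_L$, where $L=\langle M,g\rangle$. As $L$ is subnormal, $V$ is
semisimple for $L$, so $z$ is diagonalizable. Hence $z$ is a polynomial in
$z^{p^r}$ for every $r$. For large $r$ we have
$z^{p^r}=a^{-p^r}\rho(g^{p^r})\in A_M$, and so $\rho(g)\in A_M$.

\section{Cosets of Sylow Subgroups}

Suppose first that $p$ is odd, and put $n=p-1$. We begin by choosing the
field. We use Dirichlet's theorem, that every invertible residue class
contains infinitely many primes. We also use quadratic reciprocity for the
Jacobi symbol, in the form
$\left(\frac{\Delta}{q}\right)=\left(\frac{q}{|\Delta|}\right)$ for
$\Delta\equiv1\pmod 4$ and $q$ an odd prime.

\begin{lemma}\label{prime}
There is a prime $q>p$, which is a primitive root modulo $p^2$, such that
$\nu+\nu^{-1}=1-1/n$ for some $\nu\in\FF_q^\times$.
\end{lemma}

\begin{proof}
The equation $n\nu^2-(n-1)\nu+n=0$ has discriminant
$\Delta=-pm\equiv1\pmod4$, where $m=3p-4$. The odd number $m$ is prime to
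$p$, and is not a square since $m\equiv2\pmod 3$. So we may choose a prime
$q>p$ which is a primitive root modulo $p^2$ and has
$\left(\frac qm\right)=-1$. Then
$\left(\frac{\Delta}{q}\right)=\left(\frac qp\right)\left(\frac qm\right)=1$.
\end{proof}

Fix such $q$ and $\nu$, and set $\gamma=-1/n\in\FF_q$. Note that
$\gamma\ne1$.

\begin{lemma}\label{poly}
There exist $\alpha\in\FF_{q^n}^\times$ of order divisible by $p$ and monic
$f,g,h\in\FF_q[t]$ of degrees $n$, $n-1$, $n+1$ such that $f$ is the minimal
polynomial of $\alpha$, $h(\alpha^{-1})=0$, and
\[
h=(1+\gamma t)f+(1-\gamma)t(t-1)g. \tag{$*$}
\]
\end{lemma}

\begin{proof}
Since $q$ has order $n>1$ modulo $p$, the field $\FF_{q^n}$ contains an
element $\zeta$ of order $p$, and no proper subfield does. In particular
$\zeta$ has norm $1$ over $\FF_q$. Choose $\alpha\in\FF_{q^n}$ of norm $\nu$.
Replacing it by $\zeta\alpha$ if necessary, we may assume that its order is
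divisible by $p$. Its minimal polynomial $f$ then has the even degree $n$,
so $f(0)=\nu$. Put
\[
h=(\nu^{-1}t+\nu)\,t^nf(1/t).
\]
This is monic and vanishes at $\alpha^{-1}$. Also $h(0)=f(0)$ and
$h(1)=(1+\gamma)f(1)$. So $h-(1+\gamma t)f$ vanishes at $0$ and $1$. Its
leading term is $(1-\gamma)t^{n+1}$, which gives $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coset} for odd $p$]
Let $E_0\subset E\subset\FF_q[t]$ be the spaces of polynomials of degree
less than $n-1$ and less than $n$, so that $E=E_0\oplus\FF_q g$. Let $U$ be
spanned by vectors $u_1,\dots,u_n$ with the single relation $\sum u_i=0$. Put
\[
S=\GL(U\oplus E)\cong\GL_{2n-1}(q).
\]
Among the numbers $q^j-1$ with $1\le j<2n$, only $q^n-1$ is divisible by
$p$, and it is not divisible by $p^2$. So the Sylow $p$-subgroups of $S$
have order $p$.

Consider the $p$ vectors
\[
v_0=g,\qquad v_i=u_i+\gamma g\quad(1\le i\le n).
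\]
Their sum is $(1+n\gamma)g=0$. They span $U\oplus\FF_q g$, a complement to
$E_0$ of dimension $p-1$, so this is their only relation. Hence the
symmetric group on $\ZZ/p$ embeds in $S$, permuting the $v_j$ and fixing
$E_0$ pointwise. The translations of $\ZZ/p$ form a Sylow $p$-subgroup $P$
of $S$, and the reflections $s_i:j\mapsto i-j$ form the coset $s_0P$. Take
$C=\langle s_0\rangle$; then $[P,C]=P$.

Let $y\in S$ be the identity on $U$ and multiplication by $t$ modulo $f$ on
$E$. Put $x=ys_0$, so that $xP=\{ys_i : i\in\ZZ/p\}$. It suffices to show
that each $ys_i$ has $\alpha$ or $\alpha^{-1}$ as an eigenvalue.

Since $s_0$ fixes $E$ pointwise, $ys_0$ has the eigenvalue $\alpha$. Now let
$i\ne0$, and write $w=y(g)=tg-f\in E$. As $s_i$ interchanges $g$ and $v_i$,
the element $ys_i$ acts by
\[
e\mapsto te\quad(e\in E_0),\qquad g\mapsto u_i+\gamma w,\qquad v_i\mapsto w.
\]
In particular it preserves $E\oplus\FF_q u_i$, which is spanned by $E_0$,
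$g$ and $v_i$. Identify this space with $\FF_q[t]/(h)$ by keeping $E$ as it
is and sending $u_i$ to $tg-\gamma w$, a polynomial of degree exactly $n$.
Then $ys_i$ becomes multiplication by $t$. This is clear on $E_0$ and on
$g$. On $v_i$ it follows from $(*)$, since
\[
t(tg-\gamma w+\gamma g)-w=(1+\gamma t)f+(1-\gamma)t(t-1)g=h.
\]
So the root $\alpha^{-1}$ of $h$ is an eigenvalue of $ys_i$.
\end{proof}

For instance, one can take $(p,q,\nu)=(3,23,15)$ or $(5,13,6)$.

\begin{proof}[Proof of Theorem \ref{coset} for $p=2$]
Following Thompson, let $S=\SL_2(53)$. The matrices
\[
I=\begin{pmatrix}23&0\\0&-23\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
satisfy $I^2=J^2=-1$ and $IJ=-JI$. They generate a quaternion group $P$ of
order $8$, which is a Sylow $2$-subgroup. The matrix $a+bI+cJ+dIJ$ has trace
$2a$ and determinant $a^2+b^2+c^2+d^2$. The element $(-1+I+J+IJ)/2$
generates a subgroup $C$ of order $3$ that permutes $I,J,IJ$ cyclically, so
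$[P,C]=P$.

Let $x=5I+12J+16IJ$, which has determinant $425=1$ in $\FF_{53}$. For
$z\in xP$ we have $\tr z+2=2(1+a)$ with $a\in\{0,\pm5,\pm12,\pm16\}$. The
values of $1+a$ are $1,6,-4,13,-11,17,-15$, and these are the squares of
$1,18,7,15,25,21,12$. As $2$ is not a square modulo $53$, neither is
$\tr z+2$. But if $z$ had odd order, then $z=r^2$ for some $r\in S$, and
$\tr z+2=(\tr r)^2$.
\end{proof}

Although we do not need it, $S$ can be made simple, as in the version of
this result quoted in \cite{G}. For $p=2$, pass to $\PSL_2(53)$. For odd
$p$, require also that $q\equiv2\pmod{2p-3}$. This is automatic for $p=3$,
and otherwise $2p-3$ is prime to $p(3p-4)$. Then $S/Z(S)=\PSL_{2p-3}(q)$,
and $Z(S)$ is a $p'$-group.

\section{Induced Modules}

We first enlarge the Sylow subgroup so as to remove its quotients of order
$p$. The new subgroup is a union of $|C|$ cosets of a Sylow subgroup, and
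we use a separate copy of $S$ for each of them.

\begin{lemma}\label{power}
There is a finite group $T$ with a subgroup $K$ of index prime to $p$ such
that $\Hom(K,k)=0$ and some coset $\xi K$ contains no $p'$-element.
\end{lemma}

\begin{proof}
With $S,P,C,x$ as in Theorem \ref{coset}, put
\[
T=\prod_{c\in C}S,\qquad
K=\{(d\pi_c)_{c\in C} : d\in C,\ \pi_c\in P\},\qquad
\xi=(xc^{-1})_{c\in C}.
\]
Thus $K$ is the product of the Sylow subgroup $Q=\prod_c P$ and a diagonal
copy of $C$. A homomorphism from $K$ to the additive group of $k$ kills the
$p'$-group $C$ and also $[Q,C]=Q$, so it is zero. The coordinate of
$\xi\cdot(d\pi_c)_c$ indexed by $d$ is $x\pi_d\in xP$, whose order is
divisible by $p$.
\end{proof}

We finish with the monomial construction of \cite[Section 5]{G}. It applies
to any $T$, $K$, $\xi$ as in Lemma \ref{power}.

\begin{proof}[Proof of Theorem \ref{taylor}]
Let $V$ have a basis indexed by $T/K$, permuted by $T$. Fix a nontrivial
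finite subgroup of $k^\times$, and let $D$ be the $p'$-group of all diagonal
matrices with diagonal entries in it. Then $G=D\rtimes T$ acts on $V$. The
span of $D$ is the full diagonal algebra and $T$ is transitive on the basis,
so $V$ is absolutely irreducible. Condition (2) holds because
$\dim V=[T:K]$.

The fixed points of $D$ on $\EE(V)$ are the diagonal matrices, which form
the $T$-module $\mathrm{Ind}_K^T k$. Since $D$ is a normal $p'$-subgroup,
inflation and Shapiro's lemma give
\[
H^1(G,\EE(V))\cong H^1(T,\mathrm{Ind}_K^T k)\cong\Hom(K,k)=0.
\]
This is (3). It implies (1), since $k$ is a direct summand of $\EE(V)$ by
(2).

The matrix of an element of $G$ has a nonzero entry in row $\xi K$ and
column $K$ only if its image in $T$ lies in $\xi K$. So this entry vanishes
on all $p'$-elements, and (4) fails.

Finally, replace $G$ by its image in $\GL(V)$ to make $V$ faithful. This
preserves (1) and (3), because inflation is injective on $H^1$.
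\end{proof}

\end{document}
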